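\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title[Cross-connections via pullbacks]{Cross-connections of locally inverse semigroups\\ via pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Azeef Muhammed, Volkov and Auinger, locally inverse semigroups and cross-connections of unambiguous categories form equivalent categories. We give a short proof of this theorem from the definitions. The semigroup of a cross-connection is obtained as the pullback of a single semigroup of cones along a map of partially ordered sets, so linked pairs of cones are not needed. Nambooripad's equivalence for arbitrary regular semigroups, on which the original proof depends, is not assumed; it is proved along the way.
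\end{abstract}

\maketitle

\section{Introduction}

The idea of rebuilding a regular semigroup from its principal one-sided ideals goes back to Hall~\cite{hall} and Grillet~\cite{grillet}, who worked with partially ordered sets. Nambooripad~\cite{cross} enriched these sets to \emph{normal categories}, and showed that a regular semigroup amounts to two such categories joined by a \emph{cross-connection}. Azeef Muhammed, Volkov and Auinger~\cite{ava} determined which normal categories come from locally inverse semigroups, and named them \emph{unambiguous}. Their main result \cite[Theorem~2.19]{ava} is an equivalence between the category $\mathbf{LIS}$ of locally inverse semigroups and the category $\mathbf{CUC}$ of cross-connections of unambiguous categories.

Most of the weight of that proof is carried by Chapters IV and V of~\cite{cross}. There one constructs a natural isomorphism between two bifunctors and uses it to link cones in one category with cones in the other. One then shows that the linked pairs form a regular semigroup, computes its biordered set and its ideal categories, and finally establishes the equivalence \cite[Theorem~V.18]{cross}. A lighter approach was found by Azeef Muhammed and Gomes~\cite{ag} for left reductive regular semigroups. They represent an element by a single cone, and replace the second category by a down-set of principal right ideals of the semigroup of cones. This does not cover locally inverse semigroups: in a left zero semigroup, for instance, all elements determine the same cone.

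Here we show that one cone still suffices in general, provided that it carries a label naming a principal right ideal. If $T$ is the semigroup of cones of the first category $\cC$, then a cross-connection attaches a principal right ideal $\Gamma(d)$ of $T$ to each object $d$ of the second category $\cD$. Our semigroup is
\[
\{(d,\alpha) : d\in v\cD,\ \alpha\in T,\ \Gamma(d)=\alpha T\}.
\]
To multiply $(d,\alpha)$ by $(d',\beta)$, take $\alpha\beta$ and label it by the only subobject of $d$ that fits. Associativity and regularity follow at once from this uniqueness. Moreover, the projection to $T$ is bijective on every principal right ideal, and this identifies both ideal categories. We never have to apply the construction to morphisms, because the functor from semigroups to cross-connections is seen directly to be fully faithful.

When $\Gamma$ is injective on objects, the labels are redundant and we are in the setting of~\cite{ag}, the closest predecessor of our construction. A related idea, with an inverse semigroup in place of $T$, appears in the work of Kudryavtseva and Lawson~\cite{kl1,kl2} on \'etale actions and \'etale homomorphisms, from which we borrow the word `\'etale'. The background facts on normal categories, their cones and duals, and the cross-connection of a semigroup are due to Nambooripad~\cite{cross}; we prove all those that we use. Proposition~\ref{prounamb} condenses the arguments of \cite[Sections~2.4 and~2.5]{ava} into one computation.

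Section~\ref{secmain} contains the entire proof. Section~\ref{secrees} illustrates the construction on completely $0$-simple semigroups, and Section~\ref{secconcl} has some closing comments. The reader needs only Green's relations, the Yoneda lemma and other elementary material from \cite{howie,mac}. No theorem of \cite{cross} or \cite{ava} is used in the proof.

\section{Cross-connections of locally inverse semigroups}\label{secmain}

\subsection{Inverse and locally inverse semigroups}

Semigroups and categories are non-empty, and maps and morphisms are composed from left to right. We write $E(S)$ for the set of idempotents of a semigroup $S$. In a regular semigroup, every principal one-sided ideal has an idempotent generator. For $e,f\in E(S)$,
\[
Se\subseteq Sf\iff ef=e,\qquad eS\subseteq fS\iff fe=e;
\]
in particular, the pair $(Se,eS)$ determines $e$.

A regular semigroup is \emph{inverse} precisely when no two distinct idempotents are $\mathscr{L}$-related or $\mathscr{R}$-related \cite[Theorem~5.1.1]{howie}. If $S$ is regular, then so are the monoids $eSe$ for $e\in E(S)$, and $S$ is called \emph{locally inverse} when all of them are inverse.

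\subsection{Normal categories}

A \emph{category with subobjects} is a small category $\cC$ with a partial order $\subseteq$ on its object set $v\cC$ and a chosen monomorphism $\iota(a,b)\colon a\to b$, called an \emph{inclusion}, whenever $a\subseteq b$. It is required that identities and composites of inclusions be inclusions, and that
\begin{equation}\label{eqsub}
\text{if $\iota$ and $\varphi\iota$ are inclusions, then so is $\varphi$.}
\end{equation}
An \emph{isomorphism} of such categories must preserve inclusions in both directions. A \emph{local isomorphism} is a fully faithful, inclusion preserving functor $F$ which, for every object $c$, induces an order isomorphism from $\{a: a\subseteq c\}$ onto $\{b: b\subseteq F(c)\}$.

A morphism $\theta\colon b\to a$ with $a\subseteq b$ and $\iota(a,b)\theta=1_a$ is a \emph{retraction}, and is said to \emph{split} $\iota(a,b)$. A \emph{normal factorisation} expresses a morphism as a product $\theta\sigma\iota$ of a retraction, an isomorphism and an inclusion. A \emph{normal cone} $\gamma$, or just a \emph{cone}, consists of an \emph{apex} $c_\gamma\in v\cC$ and morphisms $\gamma(a)\colon a\to c_\gamma$ for all $a\in v\cC$, such that $\iota(a,b)\gamma(b)=\gamma(a)$ whenever $a\subseteq b$, and such that the set
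\[
M\gamma:=\{m\in v\cC:\gamma(m)\text{ is an isomorphism}\}
\]
is non-empty.

\begin{dfn}
A category with subobjects is \emph{normal} if each inclusion splits, each morphism has a normal factorisation, and for each object $c$ some cone $\mu$ satisfies $\mu(c)=1_c$. It is \emph{unambiguous} if, in addition, the splittings and the normal factorisations are unique.
\end{dfn}

Recall that $p$ is a \emph{split epimorphism} if $sp$ is an identity for some $s$.

\begin{lemma}\label{lemfact}
Each morphism $\varphi$ of a normal category has exactly one expression $\varphi=\varphi^\circ\iota$ in which $\varphi^\circ$ is a split epimorphism and $\iota$ is an inclusion.
\end{lemma}

\begin{proof}
A normal factorisation $(\theta\sigma)\iota$ is such an expression. Let $p\iota=p'\iota'$ be two of them, with $sp=1$. Then $\iota=sp'\iota'$, so $sp'$ is an inclusion by \eqref{eqsub}. Thus the domain of $\iota$ is a subobject of the domain of $\iota'$. By symmetry $\iota=\iota'$, and cancelling this monomorphism gives $p=p'$.
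\end{proof}

It follows that, for a split epimorphism $p$ and an inclusion $\iota$,
\begin{equation}\label{eqcirc}
(p\varphi\iota)^\circ=p\varphi^\circ.
\end{equation}

\subsection{Normal category of a regular semigroup}\label{ssls}

Let $S$ be regular. The objects of $\bL(S)$ are the principal left ideals of $S$, its morphisms are the maps between them of the form $x\mapsto xa$ with $a\in S$, and its inclusions are the set inclusions. For $e,f\in E(S)$, each morphism $Se\to Sf$ equals
\[
\rho(e,u,f)\colon x\mapsto xu
\]
for a unique $u\in eSf$, namely the image of $e$.

The category $\bL(S)$ is normal. Indeed, \eqref{eqsub} is clear, and an inclusion $Se\subseteq Sf$ is split by $x\mapsto xe$. Given $u\in eSf$, choose $u'$ with $uu'u=u$; replacing $u'$ by $u'e$, we may assume that the idempotent $g:=uu'$ lies in $Se$. Then
\[
Se\xrightarrow{\ x\mapsto xg\ }Sg\xrightarrow{\ x\mapsto xu\ }Su\subseteq Sf
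\]
is a normal factorisation of $\rho(e,u,f)$, the middle map having inverse $x\mapsto xu'$. In particular, $\varphi^\circ$ is just $\varphi$ regarded as a map onto its image. Finally, for $a\in S$ the maps $x\mapsto xa$ form a cone $\rho^a$ with apex $Sa$: its component at $Saa'$ is invertible when $aa'a=a$. For $e\in E(S)$ we have $\rho^e(Se)=1_{Se}$.

Dually, the principal right ideals form a normal category $\bR(S)$ with morphisms $\lambda(f,u,e)\colon fS\to eS$, $x\mapsto ux$, where $u\in eSf$. A homomorphism $\tau\colon S\to S'$ of regular semigroups induces inclusion preserving functors
\[
\bL(\tau)\colon\rho(e,u,f)\mapsto\rho(e\tau,u\tau,f\tau),\qquad
\bR(\tau)\colon\lambda(f,u,e)\mapsto\lambda(f\tau,u\tau,e\tau).
\]
The first is well defined because $\rho(e,u,f)=\rho(g,v,h)$ means that $e\mathrel{\mathscr{L}}g$, $f\mathrel{\mathscr{L}}h$ and $v=gu$, and $\tau$ preserves these relations. The second is dual.

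\begin{dfn}
A homomorphism $\pi\colon S\to T$, $a\mapsto\bar a$, of regular semigroups is \emph{\'etale} if it maps $eS$ bijectively onto $\bar eT$ for every $e\in E(S)$.
\end{dfn}

The next lemma will serve for both directions of the equivalence.

\begin{lemma}\label{lemetale}
Let $\pi\colon S\to T$ be \'etale, and let $e,f\in E(S)$. Then:
\begin{enumerate}
\item $\bL(\pi)$ is fully faithful, and $Se\subseteq Sf$ if and only if $T\bar e\subseteq T\bar f$;
\item $\bR(\pi)$ is a local isomorphism;
\item $\pi$ maps the idempotent generators of $eS$ onto those of $\bar eT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $\pi$ is a semigroup isomorphism $eS\to\bar eT$. It carries $eSf$ onto $\bar eT\bar f$, so both functors are fully faithful. Also, $ef=e$ if and only if $\bar e\bar f=\bar e$, which completes (1). The same isomorphism matches the idempotents of $eS$ with those of $\bar eT$. For idempotents $g,h\in eS$ it gives $hg=g\iff\bar h\bar g=\bar g$, that is, $gS\subseteq hS\iff\bar gT\subseteq\bar hT$. This proves (2) and (3).
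\end{proof}

\subsection{Normal category of a locally inverse semigroup}

\begin{proposition}\label{prounamb}
A regular semigroup $S$ is locally inverse if and only if $\bL(S)$ is unambiguous, and also if and only if $\bR(S)$ is unambiguous.
\end{proposition}

\begin{proof}
By duality it suffices to treat $\bL(S)$. Fix an object $c=Se$; its endomorphism monoid is isomorphic to $eSe$. Every retraction $\theta\colon c\to c'$ gives an idempotent endomorphism $\theta\iota(c',c)$. Conversely, if $\varepsilon=\varepsilon^\circ\iota$ is idempotent, then cancellation yields $\iota\varepsilon^\circ=1$. By Lemma~\ref{lemfact}, idempotent endomorphisms of $c$ thus correspond bijectively to retractions with domain $c$.

Take two of them, $\varepsilon_k=\theta_k\iota_k$ with $\theta_k\colon c\to c_k$ for $k=1,2$. By cancellation and \eqref{eqsub},
\begin{align*}
\varepsilon_1\varepsilon_2=\varepsilon_1&\iff\iota_1\theta_2\iota_2=\iota_1\iff c_1\subseteq c_2,\\
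\varepsilon_2\varepsilon_1=\varepsilon_1&\iff\theta_2\iota_2\theta_1=\theta_1\iff\theta_1=\theta_2\sigma\text{ for some }\sigma.
\end{align*}
Hence $\varepsilon_1\mathrel{\mathscr{L}}\varepsilon_2$ means that $\theta_1$ and $\theta_2$ split the same inclusion. As retractions are epimorphisms, $\varepsilon_1\mathrel{\mathscr{R}}\varepsilon_2$ means that $\theta_1=\theta_2\sigma$ for an isomorphism $\sigma$. By Lemma~\ref{lemfact}, this holds exactly when $\theta_1$ and $\theta_2$ begin normal factorisations of one and the same morphism. The lemma also shows that a normal factorisation of a given morphism is determined by its retraction.

So $eSe$ is inverse if and only if all inclusions into $c$ split uniquely and all morphisms from $c$ have unique normal factorisations. Now let $e$ vary.
\end{proof}

\subsection{Semigroup of normal cones}

Let $\cC$ be a normal category and let $T=\widehat{\cC}$ be its set of cones. For $\gamma\in T$ and any morphism $\varphi$ with domain $c_\gamma$, put
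\[
(\gamma*\varphi)(a):=\gamma(a)\varphi^\circ\qquad(a\in v\cC).
\]
(This is written $\gamma*\varphi^\circ$ in \cite{cross,ava}.) To see that $\gamma*\varphi$ is a cone, pick $m\in M\gamma$ and a normal factorisation $\gamma(m)\varphi=\theta\sigma\iota$ with $\theta\colon m\to m'$. By \eqref{eqcirc} we have $\gamma(m)\varphi^\circ=\theta\sigma$, so the component of $\gamma*\varphi$ at $m'$ is the isomorphism $\sigma$. Comparing components at $m$, we also obtain
\begin{equation}\label{eqcancel}
\gamma*\varphi=\gamma*\psi\implies\varphi=\psi\qquad\text{for }\varphi,\psi\in\cC(c_\gamma,c).
\end{equation}

Cones are multiplied by the rule $\gamma\delta:=\gamma*\delta(c_\gamma)$. For $\varphi\colon c_\gamma\to c$ and $\psi\colon c_\delta\to c'$,
\begin{equation}\label{eqrules}
(\gamma*\varphi)\delta=\gamma*(\varphi\,\delta(c)),\qquad
\gamma(\delta*\psi)=\gamma*(\delta(c_\gamma)\psi).
\end{equation}
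Indeed, if $\varphi=\varphi^\circ\iota(b,c)$, then \eqref{eqcirc} gives $(\varphi\,\delta(c))^\circ=(\varphi^\circ\delta(b))^\circ=\varphi^\circ\delta(b)^\circ$, which is the first rule. It also gives $(\delta(c_\gamma)\psi)^\circ=(\delta(c_\gamma)\psi^\circ)^\circ$, which is the second.

\begin{lemma}\label{lemcones}
$T$ is a regular semigroup, and $\mu\in T$ is idempotent if and only if $\mu(c_\mu)=1_{c_\mu}$.
\end{lemma}

\begin{proof}
By \eqref{eqrules}, both bracketings of a triple product give
\begin{equation}\label{eqtriple}
\gamma\delta\zeta=\gamma*(\delta(c_\gamma)\zeta(c_\delta)).
\end{equation}
Given $\gamma$, choose $m\in M\gamma$ and a cone $\mu$ with $\mu(c_\gamma)=1$. The cone $\delta:=\mu*\gamma(m)^{-1}$ has apex $m$ and satisfies $\delta(c_\gamma)=\gamma(m)^{-1}$, so $\gamma\delta\gamma=\gamma$. The description of idempotents follows from \eqref{eqcancel}.
\end{proof}

From now on, $\mu,\nu,\kappa$ denote idempotent cones. Every object is the apex of one.

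\begin{lemma}\label{lemleft}
The map $\varphi\mapsto\mu*\varphi$ is a bijection $\cC(c_\mu,c_\nu)\to\mu T\nu$, and the assignments
\[
c_\mu\mapsto T\mu,\qquad\varphi\mapsto\rho(\mu,\mu*\varphi,\nu)
\]
define an isomorphism $\cC\to\bL(T)$.
\end{lemma}

\begin{proof}
By \eqref{eqrules}, $\mu*\varphi$ lies in $\mu T\nu$. The map is injective by \eqref{eqcancel} and surjective by \eqref{eqtriple}. For $\psi$ with domain $c_\nu$, the first rule in \eqref{eqrules} gives
\begin{equation}\label{eqcomp}
(\mu*\varphi)(\nu*\psi)=\mu*(\varphi\psi^\circ)=\mu*(\varphi\psi).
\end{equation}
The apex of $\gamma\mu$ is always a subobject of $c_\mu$. Conversely, if $c_\gamma\subseteq c_\mu$, then $\mu(c_\gamma)$ is an inclusion and so $\gamma\mu=\gamma$. Therefore $T\mu=\{\gamma:c_\gamma\subseteq c_\mu\}$, and $c_\mu\mapsto T\mu$ is a well-defined order isomorphism. By \eqref{eqrules}, the map $\rho(\mu,\mu*\varphi,\nu)$ sends $\gamma\in T\mu$ to $\gamma*(\iota(c_\gamma,c_\mu)\varphi)$. Hence it depends only on $\varphi$, and it is a set inclusion when $\varphi$ is an inclusion. Composition is preserved by \eqref{eqcomp}.
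\end{proof}

Together with Proposition~\ref{prounamb}, this recovers \cite[Corollary~2.11]{ava}.

\begin{corollary}
Up to isomorphism, the unambiguous categories are exactly the categories $\bL(S)$ with $S$ locally inverse.
\end{corollary}

\subsection{The dual and cross-connections}

An idempotent cone $\mu$ defines a functor $H(\mu;-)\colon\cC\to\mathbf{Set}$ by
\[
H(\mu;c):=\{\mu*\varphi:\varphi\in\cC(c_\mu,c)\},\qquad
H(\mu;\psi)\colon\mu*\varphi\mapsto\mu*(\varphi\psi).
\]
By \eqref{eqcancel}, this is well defined, and $\mu*\varphi\mapsto\varphi$ is a natural isomorphism $\eta_\mu\colon H(\mu;-)\to\cC(c_\mu,-)$. The \emph{dual} $\cC^*$ has these functors as objects and all natural transformations between them as morphisms. Its inclusions are the transformations whose components are set inclusions.

\begin{lemma}\label{lemright}
\begin{enumerate}
\item There is an isomorphism $\bR(T)\to\cC^*$ given, for $\varphi\colon c_\mu\to c_\nu$, by
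\[
\mu T\mapsto H(\mu;-),\qquad
\lambda(\nu,\mu*\varphi,\mu)\mapsto\eta_\nu\,\cC(\varphi,-)\,\eta_\mu^{-1}.
\]
\item The map $\nu\mapsto c_\nu$ is a bijection from the set of idempotent generators of $\mu T$ onto $M\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma~\ref{lemleft} gives $H(\mu;c_\kappa)=\mu T\kappa$, and the union of these sets is $\mu T$. For $\psi$ with domain $c_\kappa$, the map $H(\mu;\psi)$ is right multiplication by $\kappa*\psi$, by \eqref{eqcomp}. So $\mu T$ and $H(\mu;-)$ determine each other.

By the Yoneda lemma, each natural transformation $H(\nu;-)\to H(\mu;-)$ equals $\eta_\nu\cC(\varphi,-)\eta_\mu^{-1}$ for a unique $\varphi\colon c_\mu\to c_\nu$. This transformation sends $\nu*\psi$ to $\mu*(\varphi\psi)=(\mu*\varphi)(\nu*\psi)$. Its components are therefore the restrictions of $\lambda(\nu,\mu*\varphi,\mu)$ to the sets $\nu T\kappa$. Since $\mu*\varphi$ runs through $\mu T\nu$, restriction is a bijection on morphisms. It plainly respects composition and matches inclusions with inclusions.

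(2) If $m\in M\mu$, then $\nu:=\mu*\mu(m)^{-1}$ is an idempotent with apex $m$, and $\mu=\nu*\mu(m)$. Hence $\nu T=\mu T$. Conversely, let $\nu T=\mu T$. Then $\mu\nu\mu=\mu$ and $\nu\mu\nu=\nu$, so $\nu(c_\mu)$ and $\mu(c_\nu)$ are mutually inverse by \eqref{eqtriple} and \eqref{eqcancel}. Thus $c_\nu\in M\mu$, and $\nu=\mu\nu=\mu*\mu(c_\nu)^{-1}$ is determined by its apex.
\end{proof}

In particular, $\cC^*$ is normal, and the set $MH(\mu;-):=M\mu$ depends only on the functor $H(\mu;-)$.

\begin{dfn}\label{dfncxn}
A \emph{cross-connection} $\Omega=(\cC,\cD;\Gamma,\Delta)$ consists of normal categories $\cC,\cD$ and local isomorphisms $\Gamma\colon\cD\to\cC^*$ and $\Delta\colon\cC\to\cD^*$ for which the conditions $c\in M\Gamma(d)$ and $d\in M\Delta(c)$ are equivalent. The set of pairs $(c,d)$ satisfying them is denoted by $E_\Omega$.
\end{dfn}

Since $M$-sets are non-empty, every object of $\cC$ and every object of $\cD$ occurs in a pair from $E_\Omega$. For $(c,d)\in E_\Omega$, Lemma~\ref{lemright} supplies a unique idempotent cone $\gamma(c,d)$ with apex $c$ such that $H(\gamma(c,d);-)=\Gamma(d)$. Relative to two pairs $(c,d),(c',d')\in E_\Omega$, the \emph{transpose} of $\varphi\colon c\to c'$ is the unique $\varphi^\dagger\colon d'\to d$ with
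\[
\Gamma(\varphi^\dagger)=\eta_{\gamma(c',d')}\,\cC(\varphi,-)\,\eta_{\gamma(c,d)}^{-1}.
\]
As in \cite{ava}, the morphisms of cross-connections are Nambooripad's \cite{cross}; see also~\cite{av}.

\begin{dfn}
A \emph{morphism} $\Omega\to\Omega'$ is a pair of inclusion preserving functors $F\colon\cC\to\cC'$ and $G\colon\cD\to\cD'$ with the following properties.
\begin{enumerate}
\item[(M1)] If $(c,d)\in E_\Omega$, then $(F(c),G(d))\in E_{\Omega'}$, and for all $a\in v\cC$,
\[
F\bigl(\gamma(c,d)(a)\bigr)=\gamma(F(c),G(d))(F(a)).
\]
\item[(M2)] $G(\varphi^\dagger)=F(\varphi)^\dagger$, where the first transpose is relative to any two pairs in $E_\Omega$ and the second is relative to their images.
\end{enumerate}
The resulting category is $\mathbf{Cr}$. Its full subcategory $\mathbf{CUC}$ consists of the cross-connections in which $\cC$ and $\cD$ are unambiguous.
\end{dfn}

Now let $S$ be regular and let $T=\widehat{\bL(S)}$. If $\varphi\colon x\mapsto xu$ is a morphism with domain $Sa$, then $\rho^a*\varphi=\rho^{au}$ by Section~\ref{ssls}. It follows that $\rho^a\rho^b=\rho^{ab}$, and that $\rho^eT=\{\rho^u:u\in eS\}$ for $e\in E(S)$. An element $u\in eS$ is recovered from $\rho^u$ by applying $\rho^u(Se)$ to $e$. Hence $\pi\colon a\mapsto\rho^a$ is an \'etale homomorphism $S\to T$.

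By Lemmas~\ref{lemetale}(2) and~\ref{lemright}(1), we may view $\bR(\pi)$ as a local isomorphism $\Gamma_S\colon\bR(S)\to\bL(S)^*$. Explicitly,
\[
\Gamma_S(eS)=H(\rho^e;-),\qquad
\Gamma_S(\lambda(f,u,e))=\eta_{\rho^f}\,\bL(S)(\rho(e,u,f),-)\,\eta_{\rho^e}^{-1},
\]
so this is the functor used in \cite{cross,ava}. Define $\Delta_S$ dually. By Lemmas~\ref{lemetale}(3) and~\ref{lemright}(2), we have $c\in M\Gamma_S(d)$ exactly when $(c,d)=(Se,eS)$ for some $e\in E(S)$. This condition is self-dual, so $\Omega S:=(\bL(S),\bR(S);\Gamma_S,\Delta_S)$ is a cross-connection. In it $\gamma(Se,eS)=\rho^e$, and
\begin{equation}\label{eqconcrete}
\begin{gathered}
E_{\Omega S}=\{(Se,eS):e\in E(S)\},\\
\gamma(Se,eS)(Sf)=\rho(f,fe,e),\qquad\rho(e,u,f)^\dagger=\lambda(f,u,e),
\end{gathered}
\end{equation}
where the transpose is relative to $(Se,eS)$ and $(Sf,fS)$. These formulae show that $\Omega\tau:=(\bL(\tau),\bR(\tau))$ satisfies (M1) and (M2) for every homomorphism $\tau$. We obtain a functor from the category $\mathbf{RS}$ of regular semigroups to $\mathbf{Cr}$.

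\begin{proposition}\label{proff}
Every morphism $(F,G)\colon\Omega S\to\Omega S'$ equals $\Omega\tau$ for a unique homomorphism $\tau\colon S\to S'$.
\end{proposition}

\begin{proof}
By (M1), each $e\in E(S)$ determines a unique $e'\in E(S')$ with $F(Se)=S'e'$ and $G(eS)=e'S'$. Given $a\in S$, choose idempotents $e,f$ with $a\in eSf$. By (M2) and \eqref{eqconcrete}, there is a unique $a_{e,f}\in e'S'f'$ such that
\begin{equation}\label{eqtau}
F(\rho(e,a,f))=\rho(e',a_{e,f},f'),\qquad G(\lambda(f,a,e))=\lambda(f',a_{e,f},e').
\end{equation}
Fix idempotents $r,l$ with $rS=aS$ and $Sl=Sa$. The morphism $\rho(e,a,f)$ is $\rho(e,a,l)$ followed by an inclusion. Applying $F$ and evaluating at $e'$ gives $a_{e,f}=a_{e,l}$. The dual argument with $G$ gives $a_{e,l}=a_{r,l}$. So $a\tau:=a_{e,f}$ does not depend on $e$ and $f$. Also $e\tau=e'$, since $F$ preserves identities.

For $a\in eSf$ and $b\in gSh$, with $e,f,g,h\in E(S)$, we have
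\[
\rho(e,ab,h)=\rho(e,a,f)\,\rho^g(Sf)\,\rho(g,b,h).
\]
By (M1), $F$ sends the middle factor to $\rho^{g'}(S'f')$. Applying $F$ and evaluating at $e'$, we get $(ab)\tau=(a\tau)g'(b\tau)=(a\tau)(b\tau)$. Thus $\tau$ is a homomorphism, and \eqref{eqtau} says that $(F,G)=\Omega\tau$. Any homomorphism inducing $(F,G)$ must send $e$ to $e'$ and then $a$ to $a_{e,f}$, so $\tau$ is unique.
\end{proof}

\subsection{Locally inverse semigroup of a cross-connection}\label{sspull}

Fix a cross-connection $\Omega=(\cC,\cD;\Gamma,\Delta)$ and put $T=\widehat{\cC}$. Using Lemmas~\ref{lemleft} and~\ref{lemright}, identify $\cC$ with $\bL(T)$ and $\cC^*$ with $\bR(T)$. Then $\Gamma$ is a local isomorphism $\cD\to\bR(T)$, and the definitions of the previous subsection become
\begin{equation}\label{eqabstract}
\begin{gathered}
E_\Omega=\{(T\mu,d):\mu\in E(T),\ \Gamma(d)=\mu T\},\\
\gamma(T\mu,d)(T\nu)=\rho(\nu,\nu\mu,\mu),\qquad
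\Gamma\bigl(\rho(\mu,\alpha,\nu)^\dagger\bigr)=\lambda(\nu,\alpha,\mu).
\end{gathered}
\end{equation}
In the second line $\Gamma(d)=\mu T$, so that $\gamma(T\mu,d)=\mu$. The transpose is relative to $(T\mu,d)$ and a pair $(T\nu,d')$ with $\Gamma(d')=\nu T$.

Consider the pullback
\[
\bP\Omega:=\{(d,\alpha)\in v\cD\times T:\Gamma(d)=\alpha T\}.
\]
As $\Gamma$ is a local isomorphism, it has the following lifting property.
\begin{enumerate}
\item[(L)] If $\alpha\in\Gamma(d)$, then exactly one $d_1\subseteq d$ satisfies $(d_1,\alpha)\in\bP\Omega$.
\end{enumerate}
Denote this $d_1$ by $d|\alpha$, and define
\[
(d,\alpha)(d',\beta):=(d|\alpha\beta,\ \alpha\beta).
\]

\begin{proposition}\label{propull}
$S:=\bP\Omega$ is a regular semigroup, and $\Omega S$ is isomorphic to $\Omega$.
\end{proposition}

\begin{proof}
Both bracketings of $(d,\alpha)(d',\beta)(d'',\zeta)$ have second coordinate $\alpha\beta\zeta$ and first coordinate contained in $d$. They are therefore equal by (L).

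Let $x=(d,\alpha)\in S$. The object $T\alpha$ of $\cC$ occurs in a pair from $E_\Omega$, so there are $\mu$ and $d'$ with $T\mu=T\alpha$ and $\Gamma(d')=\mu T$. Choose $\beta\in T$ with $\alpha\beta\alpha=\alpha$, and put $y=(d'|\mu\beta,\ \mu\beta)$. The second coordinate of $xyx$ is $\alpha\mu\beta\alpha=\alpha$, so $xyx=x$ by (L). Thus $S$ is a regular semigroup.

By (L), the idempotents of $S$ are its elements $e=(d,\mu)$ with $\mu\in E(T)$. For such an $e$,
\begin{equation}\label{eqideal}
eS=\{(d_1,\alpha)\in S:d_1\subseteq d\}.
\end{equation}
Indeed, the left side is contained in the right by the definition of the product. If $(d_1,\alpha)$ lies in the right side, then $\alpha T=\Gamma(d_1)\subseteq\mu T$, so $\mu\alpha=\alpha$ and $e(d_1,\alpha)=(d_1,\alpha)$ by (L). In view of \eqref{eqideal}, property (L) says precisely that the homomorphism $\pi\colon S\to T$, $(d,\alpha)\mapsto\alpha$, is \'etale.

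Put $F:=\bL(\pi)\colon\bL(S)\to\cC$, and put $G(eS):=d$ for each idempotent $e=(d,\mu)$. By \eqref{eqideal}, $G$ is a well-defined order embedding $v\bR(S)\to v\cD$. We have $(F(Se),G(eS))=(T\mu,d)$, so $(F,G)$ maps $E_{\Omega S}$ onto $E_\Omega$. In particular, $F$ and $G$ are surjective on objects, and $F$ is an isomorphism by Lemma~\ref{lemetale}(1).

On objects, $\Gamma(G(eS))=\mu T=\bR(\pi)(eS)$. Since $\Gamma$ is fully faithful, $G$ extends uniquely to a functor with $G\Gamma=\bR(\pi)$. This functor is fully faithful because $\bR(\pi)$ is. It preserves inclusions, since $G(\iota(fS,eS))$ and $\iota(G(fS),G(eS))$ have the same image under $\Gamma$. So $G$ is an isomorphism as well.

Finally, let $e=(d,\mu)$ and $f=(d',\nu)$ be idempotents of $S$, and let $u\in eSf$. Comparing \eqref{eqconcrete} with \eqref{eqabstract}, we find
\begin{gather*}
F\bigl(\gamma(Se,eS)(Sf)\bigr)=\rho(\nu,\nu\mu,\mu)=\gamma(T\mu,d)(T\nu),\\
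\Gamma\bigl(G(\rho(e,u,f)^\dagger)\bigr)=\lambda(\nu,u\pi,\mu)=\Gamma\bigl(F(\rho(e,u,f))^\dagger\bigr).
\end{gather*}
The first line is (M1). The second gives (M2), as $\Gamma$ is faithful. Since $F$ and $G$ are isomorphisms carrying $E_{\Omega S}$ onto $E_\Omega$, the same equations show that $(F^{-1},G^{-1})$ is a morphism too.
\end{proof}

\begin{thm}\label{thmmain}
The functor $S\mapsto\Omega S$ is an equivalence $\mathbf{RS}\to\mathbf{Cr}$, and it restricts to an equivalence $\mathbf{LIS}\to\mathbf{CUC}$. For $\Omega=(\cC,\cD;\Gamma,\Delta)$ in $\mathbf{CUC}$, the semigroup $\bP\Omega$ is locally inverse, with $\bL(\bP\Omega)\cong\cC$ and $\bR(\bP\Omega)\cong\cD$.
\end{thm}

\begin{proof}
The functor is fully faithful by Proposition~\ref{proff}. By Proposition~\ref{propull}, every cross-connection $\Omega$ is isomorphic to the image of $\bP\Omega$. Unambiguity is invariant under isomorphism, and by Proposition~\ref{prounamb}, $\Omega S$ lies in $\mathbf{CUC}$ exactly when $S$ is locally inverse.
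\end{proof}

\begin{rmk}
Definition~\ref{dfncxn} follows \cite{ava}. Nambooripad starts instead from a triple $(\cC,\cD;\Gamma)$ in which every object of $\cC$ lies in some $M\Gamma(d)$. He then constructs a particular $\Delta$ from $\Gamma$, and with this $\Delta$ transposes can be computed from either functor; in \cite{ava} they are written in terms of $\Delta$. Our proof accommodates these conventions. We used $\Delta$ only to know that every object of $\cC$ lies in some $M\Gamma(d)$, and by \eqref{eqconcrete} and its dual, $\Gamma_S$ and $\Delta_S$ yield the same transposes. Hence Theorem~\ref{thmmain} holds, with the same proof, whether one takes as objects the triples, all quadruples, or just the quadruples whose two functors yield the same transposes.
\end{rmk}

\section{Completely 0-simple semigroups}\label{secrees}

As an illustration, take the cross-connection $\Omega$ of a Rees matrix semigroup $\mathscr{M}^\circ(G;I,L;P)$, as computed in \cite[Section~4]{ava}. The non-zero objects of $\cC$ and $\cD$ are indexed by $L$ and $I$ respectively. A non-zero cone in $\cC$ is a pair $(v,\ell)$, where $\ell\in L$ and $v$ is a non-zero $L$-indexed column over $G\cup\{0\}$. The product $(v,\ell)(w,k)$ is $(vw_\ell,k)$ if $w_\ell\neq0$, and is zero otherwise. The right ideal $\Gamma(i)$ is generated by any cone $(p_i,\ell)$, where $p_i$ is the $i$th column of $P$.

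The non-zero elements of $\bP\Omega$ are therefore the pairs $(i,(p_ig,\ell))$, one for each triple $(i,g,\ell)\in I\times G\times L$. When $p_{\ell j}\neq0$, our multiplication reads
\[
(i,(p_ig,\ell))\,(j,(p_jh,k))=(i,(p_i\,gp_{\ell j}h,\,k)),
\]
and otherwise the product is zero. This is the Rees multiplication. The cone alone cannot distinguish two indices whose columns differ by a right factor from $G$, and the label $i$ restores exactly this information.

\section{Conclusion}\label{secconcl}

Both directions of the equivalence come from Lemma~\ref{lemetale}. A regular semigroup has an \'etale homomorphism into a semigroup of cones, which yields its cross-connection. Conversely, a cross-connection yields such a homomorphism by pullback.

The proof also shows that the data contain some redundancy. The multiplication of $\bP\Omega$ involves only $\cC$, the partially ordered set $v\cD$ and the object map of $\Gamma$. Moreover, by Propositions~\ref{prounamb} and~\ref{propull}, if either category of a cross-connection is unambiguous, then so is the other. Since local inverseness enters only through Proposition~\ref{prounamb}, any other class of regular semigroups defined by a property of the monoids $eSe$ can be treated by replacing that one proposition.

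\end{document}
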